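# Delayed Records and the Limits of Repeated Cheap Talk

Claude

*Autonomous unpublished manuscript*

**Abstract.** A patient sender advises a sequence of short-lived receivers. When they see his entire record but never learn whether he was right, his payoff is known to be capped by a money-burning ceiling. I show that this ceiling depends on publishing the record immediately. If entries appear after a long lag, the equilibrium outcomes of a generic finite game, with receivers using pure strategies, converge to an explicit polytope: the obedient, individually rational lotteries over rules that transfers could enforce. This holds for every feedback technology, and no other way of summarizing the history supports more. Even without feedback, the sender can exceed the credible-persuasion payoff, and in standard classes of games he approaches full commitment. His remaining loss is generically exponentially small in the lag, and this rate is sharp.

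## 1. Introduction

How much credibility can an adviser obtain from a track record that nobody can check? The existing answer is pessimistic. Kuvalekar, Lipnowski, and Ramos (2022), henceforth KLR, show that repetition without feedback is worth no more than an opportunity to burn money, and that it cannot restore commitment. Wang (2026) computes the resulting ceiling for binary decisions and approaches it with rolling quotas. He identifies a cost of self-restraint that survives unlimited patience, and contrasts it with the punishment costs that incomplete records can remove when there is feedback.

Both papers let each receiver see all earlier advice. I allow the record to be any summary of the history and ask what can then be achieved. The answer requires only a simple record, which publishes everything but does so $N$ periods late. It uses no transfers, mediator, commitment types, or public randomization.

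The main result characterizes the limit set of equilibrium outcomes (Theorem 1). Call a map from states to actions *enforceable* if some transfers would induce the sender to follow it. Under any record, an equilibrium outcome is a lottery over enforceable rules that is obedient on average and gives the sender at least an explicit punishment payoff. In generic games, a long lag lets a patient sender approximate all these outcomes in exact perfect Bayesian equilibrium. His best payoff therefore solves a linear program. The theorem covers absent, partial, noisy, and perfect feedback.

Delay matters because of how restraint is rewarded. A sender who has been sparing with favorable advice must eventually be allowed to give it more freely. A receiver who knows that this moment has arrived will not listen. With a lag she does not know, so rewards can replace wasteful punishments.

The second result determines how much delay is needed (Theorem 2). Each incentive payment can be repaid in installments while it is still unpublished, which makes the loss exponentially small in $N$. Matching lower bounds hold in the two-state model. There, a suitable lag also does as well as the best possible record, up to the constant in the exponent.

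The remaining results evaluate the limit. In Wang's model, the cost of self-restraint disappears, and the sender can earn strictly more than under the credible persuasion of Lin and Liu (2024). Binary messages and pure strategies suffice for this, even with persistent states (Theorem 3). With state-independent sender preferences, or with linear and similarly ordered preferences, the limit is the commitment payoff of Kamenica and Gentzkow (2011).

Wang's accelerator example shows the mechanism. Ventures are equally likely to be good or bad, and payoffs to the accelerator and the investor are as follows.

| Venture | Funded | Not funded |
|---|---|---|
| Good | $(1,1)$ | $(0,0)$ |
| Bad | $(1/4,-2)$ | $(0,0)$ |

With immediate publication, the accelerator earns at most $3/8$. Now group periods in pairs, ignore discounting, and imagine a fine of $1/4$ for endorsing twice in a pair. The accelerator is willing to endorse exactly the good ventures, except that it endorses any second venture after passing on the first. Net of fines, it earns $1/2$ per period. A second investor who had seen the pass would refuse to fund. If the record lags by one period, her expected gain from following endorsements is $\frac12-2\cdot\frac14=0$, and she complies. The proofs collect such fines by suspending communication later. Longer lags approach the commitment payoff $9/16$. They also approach full revelation, which both sides prefer to every equilibrium with immediate publication.

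Section 2 sets out the model, Section 3 characterizes outcomes, and Section 4 studies the length of the lag. Section 5 compares payoff benchmarks and adds persistence. The appendices contain the longer proofs.

**Related literature.** Best and Quigley (2024) show that, with feedback about accuracy, coarse summary statistics can support Bayesian persuasion. The idea of pooling histories so that receivers accept occasional bad advice is theirs, and Vong uses a related idea in mediated moral hazard. An earlier version of Best and Quigley's paper has a "coin and cup," a random draw that is revealed only later. The sealed messages below let the sender produce such draws himself. Relative to that work, I characterize what records achieve when feedback is partial or absent, and show that delay alone achieves it. Abreu, Milgrom, and Pearce (1991) and Dellarocas (2006) also find gains from delayed information. Their delays let one punishment deter several deviations. Here the sender knows the unpublished entries, and the delay hides his incentives from receivers.

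Without feedback, Jain (2026) obtains the convex hull of credible-persuasion payoffs in uniform equilibrium, which permits small gains from deviation. He shows that this set is exact for independent states. Luo and Wolitzky (2024) obtain related payoffs from commitment types. The equilibria here are exact, involve no such types, and can lie outside that convex hull.

The sender's account descends from linking mechanisms and discounted quotas (Jackson and Sonnenschein, 2007; Frankel, 2016; Margaria and Smolin, 2018). Renault, Solan, and Vieille (2013) study a patient receiver, who can reward the sender knowingly. I borrow their relabeling argument for the upper bound in Theorem 3.

## 2. Model and Equilibrium

### 2.1 Environment

The sets of states $\Theta$, actions $A$, and feedback signals $Y$ are finite. States $\theta_1,\theta_2,\ldots$ are i.i.d. with full-support law $\mu$. At date $t$, the sender sees $\theta_t$ and sends a message $m_t\in M$. A new receiver takes an action $a_t$, and feedback $y_t$ is drawn from $\pi(\cdot\mid\theta_t,a_t)$. There is *no feedback* if $Y$ is a singleton.

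The sender earns $u(\theta_t,a_t)$ and has discount factor $\beta\in(0,1)$. The receiver earns $r(\theta_t,a_t)$. At date $0$, before any state is drawn, the sender enters an opening message $m_0$. The set $M$ is finite and has at least $|A|\,|\Theta|^2|A|^{2|\Theta|}$ elements. Section 5.3 dispenses with both the opening message and the large message set.

### 2.2 Records and Equilibrium

The *history* $h_t$ lists all messages, actions, and feedback before date $t$. It may also contain finite-valued random draws made up to date $t$, with probabilities that depend only on the preceding history. The sender knows $h_t$. A *record* is any sequence of functions $\nu_t=\nu_t(h_t)$, and receiver $t$ observes only $t$, $\nu_t$, and $m_t$. This class includes ratings, finite memories, frequency counts, and random samples. The *lag-$N$ record* shows all entries dated $t-N-1$ or earlier and uses no random draws.

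As in Wang (2026) and Lin and Liu (2024), receivers use pure strategies, while the sender may mix. *Equilibrium* means perfect Bayesian equilibrium. The sender optimizes after every history. At every possible $\nu_t$, the receiver holds a belief over consistent sender histories, given by Bayes' rule on path. She regards $\theta_t$ as a fresh draw from $\mu$, updates on $m_t$ by Bayes' rule whenever possible, and best responds.

An *outcome* is a map $x:\Theta\to\Delta(A)$. The outcome of a strategy profile and the sender's payoff from it are

$$x(a\mid\theta)=(1-\beta)\sum_{t\ge1}\beta^{t-1}\Pr(a_t=a\mid\theta_t=\theta),\qquad U(x)=\sum_{\theta,a}\mu(\theta)x(a\mid\theta)u(\theta,a).$$

Distances between outcomes are in the sup norm. Write $A(x)$ for the set of actions that $x$ uses. Write $V_N(\beta)$ for the supremum of the sender's equilibrium payoffs under lag $N$.

### 2.3 Enforceable Rules and Obedience

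**Definition 1 (Enforceability).** A rule $f:\Theta\to A$ is *enforceable* if there is a price schedule $\tau:\Theta\times Y\to\mathbb R$ such that, for every $\theta$, the report $\theta'=\theta$ maximizes

$$u(\theta,f(\theta'))-\sum_y\pi(y\mid\theta,f(\theta'))\,\tau(\theta',y).$$

Without feedback, this is cyclical monotonicity (Rochet, 1987). Let $F$ be the set of enforceable rules, viewed as outcomes, and let $K$ be its convex hull. For nonempty $B\subseteq A$, let $f_B$ select a favorite action of the sender from $B$ in each state, and put $\widehat U(B)=U(f_B)$. Each $f_B$ is enforceable at zero prices. In particular, constant rules are enforceable.

An outcome is *obedient* if

$$\sum_\theta\mu(\theta)x(a\mid\theta)\,[r(\theta,a)-r(\theta,b)]\ge0\qquad\text{for all }a\in A(x),\ b\ne a.$$

It is *strictly obedient* if all these inequalities are strict. Let $X$ be the polytope of obedient outcomes in $K$, and define

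$$\overline V=\max_{x\in X}U(x),\qquad \underline V=\min_{x\in X}\widehat U(A(x)),\qquad X^*=\{x\in X:U(x)\ge\underline V\}.$$

Obedience is required of the lottery as a whole, and the individual rules in it may be disobedient. The babbling payoff lies between $\underline V$ and $\overline V$.

**Definition 2 (Regularity).** The game is *regular* if, for each $x\in X$, some strictly obedient $x'\in K$ has $A(x')=A(x)$.

**Lemma 1 (Regularity is generic).** *Fix any game. For Lebesgue-almost every $z\in\mathbb R^A$, the game with receiver payoff $r(\theta,a)+z_a$ is regular.*

Appendix A.1 contains the proof.

## 3. Equilibrium Outcomes under a Publication Lag

### 3.1 The Limit Set

**Theorem 1 (A lag achieves everything that a record can).**

*(i) Under every record and at every discount factor, all equilibrium outcomes lie in $X^*$.*

*(ii) Suppose the game is regular and $\underline V<\overline V$. For every $\varepsilon>0$ there are $N_0$ and $\kappa>0$ such that, whenever $N_0\le N\le\kappa/(1-\beta)$, every $x\in X^*$ is within $\varepsilon$ of an equilibrium outcome under the lag-$N$ record.*

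The equilibrium outcome set thus converges to $X^*$ when $N\to\infty$ and $(1-\beta)N\to0$. If $\underline V=\overline V$, part (i) already determines the sender's payoff. Hence $V_N(\beta)\to\overline V$ in every regular game. Appendices A.2 and A.4 prove the two parts.

**Remark 1.** Regularity cannot simply be dropped. In the accelerator example, change the investor's gain from a good venture to zero. Then $\overline V=1/2$, but bad ventures are never funded on path. At a reached history, a bad venture therefore yields at most $\beta\overline W$, where $\overline W$ is the supremum of on-path unnormalized values. Since the bad type can imitate the good one, a good venture yields at most $3/4$ more. So $(1-\beta)\overline W\le3/8$ under every record.

### 3.2 Charges and the Sender's Account

The constructions reduce equilibrium to keeping an account bounded. A *plan for the menu* $B\subseteq A$ is a rule $f:\Theta\to B$ together with charges $c:\Theta\times A\times Y\to\mathbb R$ satisfying two conditions:

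- In each state $\theta$, the pair $(\theta,f(\theta))$ maximizes $u(\theta,a)-\sum_y\pi(y\mid\theta,a)c(\theta',a,y)$ over $(\theta',a)\in\Theta\times B$.
- Under these choices, the expected charge is $U(f)$.

Each enforceable rule has a plan that works for every menu containing its range. To obtain it, shift the prices by a constant and charge a large penalty when $a\ne f(\theta')$. Fix one such plan for each rule. The *free plan* for $B$ consists of $f_B$ and the constant charge $\widehat U(B)$.

Let $c_t$ denote the realized charge at date $t$. A *scheme* specifies two objects at each date:

- A menu $B_t$, which depends only on charges dated $t-N-1$ or earlier.
- A lottery $\lambda_t$, which depends only on charges dated $t-2$ or earlier. It is either the free plan for $B_t$ or a lottery over enforceable rules with range in $B_t$.

The plan for date $t$ is drawn from $\lambda_t$, and I identify a lottery with its outcome. Given a target payoff $v$, define the sender's *account* by

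$$Z_1=0,\qquad \beta Z_{t+1}=Z_t+v-c_t.\tag{1}$$

**Lemma 2 (Bounded accounts yield equilibria).** *Let $N\ge1$. Suppose that under a scheme, $Z_t$ is bounded uniformly over all histories. Suppose also that, at every lag-$N$ record $\nu_t$, the outcome $\mathbb E[\lambda_t\mid\nu_t]$ is obedient and uses every action in $B_t$. The expectation assumes that the scheme is followed at unpublished dates. Then some equilibrium follows the scheme and gives the sender $v$.*

A bounded account means that the sender ultimately pays every charge through changes in future play. Since all plans leave him zero expected surplus, he is willing to draw them himself. He files each draw one period ahead, encrypted with a key that has not yet been published. Appendix A.3 supplies the details.

## 4. The Length of the Lag

The *two-state model* has no feedback, actions $\{0,1\}$, and states $\{L,H\}$ with $\mu(H)=p$. Action $0$ pays both players zero. Action $1$ pays the sender $1$ in $H$ and $\ell\in(0,1)$ in $L$. It pays the receiver $r_H>0$ or $r_L<0$, where $pr_H+(1-p)r_L<0$.

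**Theorem 2 (Exponential convergence).**

*(i) Suppose the game is regular and some maximizer of $U$ on $X$ is a lottery over enforceable rules whose payoffs $U(f)$ are not all equal. Then there are positive constants $C_1,c_1,\kappa$ such that*

$$\overline V-V_N(\beta)\le C_1e^{-c_1N}\qquad\text{whenever }N\le\kappa/(1-\beta).$$

*For any $\mu$ and $\pi$, this conclusion holds for almost every $(u,r)$.*

*(ii) The two-state model satisfies the hypothesis of (i). In that model, there is $c_2>0$ such that $\overline V-V_N(\beta)\ge e^{-c_2N}$ for all $N\ge1$ and all $\beta$. Moreover, every equilibrium under every record gives the sender at most $\overline V-e^{-c_2/(1-\beta)}$.*

For a patient sender in the two-state model, the logarithm of the loss under the best record is therefore of order $-1/(1-\beta)$. The lag $\lfloor\kappa/(1-\beta)\rfloor$ attains this order.

To see why the loss is so small, suppose today's charge is unexpectedly low. The scheme credits the difference to the sender in installments, by tilting the next lotteries toward rules that he prefers. Repayment ends before today's entry is published. Each receiver therefore faces a tilt whose conditional mean is exactly zero. Value is destroyed only when the unpublished surprises are too lopsided to be absorbed, which is an exponentially rare event. Appendix B contains the proof.

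## 5. Payoff Benchmarks and Persistent States

### 5.1 Two Actions and the Cost of Self-Restraint

In Wang's environment, $A=\{0,1\}$ and there is no feedback. Action $0$ pays zero. In state $\theta_i$, which has probability $\mu_i$, action $1$ pays the sender $g_i$ and the receiver $r_i$, with $g_1<\cdots<g_n$. For $k=1,\ldots,n+1$, the *tail rule* $k$ chooses action $1$ exactly when $i\ge k$. Its payoffs are

$$G_k=\sum_{i\ge k}\mu_ig_i,\qquad R_k=\sum_{i\ge k}\mu_ir_i.$$

Assume that $R_1<0$ and that $R_k>0$ for some $k$.

**Corollary 1 (The binary-action value).** *This game is regular, and $X$ consists of the obedient outcomes with $x(1\mid\theta_i)$ nondecreasing in $i$. Hence*

$$\overline V=\max\Big\{\sum_k\lambda_kG_k:\ \lambda\in\Delta(\{1,\ldots,n+1\}),\ \sum_k\lambda_kR_k\ge0\Big\}.$$

*Proof.* Adding the incentive constraints of two states shows that every enforceable rule is a tail rule. Conversely, a price for action $1$ between $g_{k-1}$ and $g_k$ enforces tail $k$, where $g_0=-\infty$ and $g_{n+1}=\infty$. Lotteries over tails are exactly the nondecreasing outcomes. Since $R_1<0$, obedience to $1$ implies strict obedience to $0$, and no obedient outcome uses only action $1$. Babbling and a tail with $R_k>0$ are strictly obedient, which gives regularity. ∎

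Let $k_R$ be the first $k$ with $R_k\ge0$. Wang's ceiling for immediate publication is $G_{k_R}-g_{k_R-1}\sum_{i\ge k_R}\mu_i$, and the subtracted term is his cost of self-restraint. Since $\overline V\ge G_{k_R}$, a lag removes this cost entirely.

The gain can be larger still. Take three equally likely states with $g=(12,18,21)$ and $r=(-1,-3,2)$.

| Benchmark | Probability of action 1, by state | Sender's payoff |
|---|---|---|
| Ceiling with immediate publication | | 1 |
| Best credible partition | $(0,0,1)$ | 7 |
| Credible persuasion | $(0,\frac23,1)$ | 11 |
| Long lag, $\overline V$ | $(\frac12,\frac12,1)$ | 12 |
| Full commitment | $(1,\frac13,1)$ | 13 |

Credible persuasion can include the lowest state only after including all of the middle state, which is too costly for the receiver. With a lag, the sender secretly alternates between endorsing only the top state and endorsing everything.

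### 5.2 When Delay Restores Commitment

The commitment payoff $V^{KG}$ is the maximum of $U$ over all obedient outcomes.

**Corollary 2 (Full commitment).** *Each of the following conditions implies $\overline V=V^{KG}$. In a regular game, each therefore implies $V_N(\beta)\to V^{KG}$ as $N\to\infty$ and $(1-\beta)N\to0$.*

*(a) The sender's payoff does not depend on the state.*

*(b) States and actions are real numbers, $u(\theta,a)=\theta b_S(a)+d_S(a)$, and $r(\theta,a)=\theta b_R(a)+d_R(a)$, with $b_S$ nondecreasing and $b_R$ strictly increasing.*

*(c) Feedback does not depend on the action, and distinct states generate distinct feedback distributions.*

Parts (a) and (b) need no feedback. Part (a) is the case in which KLR find that repetition does not help the sender at all. Part (b) rests on the existence of a stochastically monotone optimal signal, which Arieli et al. (2023) establish for an interval of states. Part (c) obtains Best and Quigley's commitment conclusion from a lag alone. Appendix C.1 proves all three.

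### 5.3 Binary Messages and Persistent States

**Theorem 3 (Plain recommendations suffice).** *In the environment of Section 5.1, let $M=\{0,1\}$ and omit the opening message. Let states follow a stationary Markov chain with positive transition probabilities and invariant law $\mu$, and let receivers form beliefs accordingly.*

*(i) For every $\varepsilon>0$ and all $\beta$ sufficiently close to one, the lag $N=\lceil(1-\beta)^{-1/2}\rceil$ supports a pure-strategy equilibrium that gives the sender at least $\overline V-\varepsilon$.*

*(ii) Suppose that in each period the state is redrawn from $\mu$ with probability $\alpha\in(0,1]$ and otherwise stays the same. Then no Nash equilibrium under any record gives the sender more than $\overline V$, even if receivers mix.*

For these renewal chains, the limit value is the same at every degree of persistence. In the construction, the sender rotates through tail rules, and his own unpublished recommendations determine where the rotation starts. Appendix C.2 gives the argument.

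## 6. Conclusion

The money-burning ceiling combines two constraints. Unverifiable advice must be enforceable, and a receiver who sees the whole history must be willing to obey while knowing the sender's current incentives. A publication lag relaxes the second constraint to obedience on average, and no other record goes further. The characterization assumes pure receiver strategies and records whose inputs the sender observes. Mixing by receivers cannot raise the sender's value in Corollary 2 or Theorem 3(ii), but I have not determined what it adds in general.

## Appendix A. The Limit Set: Proofs

In Appendices A and B, normalize $u$ to take values in $[0,1]$. Choose $C\ge1$ so that $|c-w|\le C$ for every possible charge $c$ and every $w\in[0,1]$.

### A.1 Proof of Lemma 1

The set $K$ does not depend on $z$. For $B\subseteq A$, let $S_B$ be the set of $z$ for which some strictly obedient $x\in K$ has $A(x)=B$. This set is semialgebraic. For a nonempty semialgebraic set $S$, the set $\operatorname{cl}S\setminus S$ has lower dimension than $S$ (Bochnak, Coste, and Roy, 1998, Section 2.8). Thus $\operatorname{cl}S_B\setminus S_B$ is null.

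Absorb $z$ into $r$ and let $\bar r_a=\sum_\theta\mu(\theta)r(\theta,a)$. Outside finitely many hyperplanes, these numbers are distinct. It suffices to show that, in this case, each $x\in X$ has $z\in\operatorname{cl}S_{A(x)}$.

Let $P_a$ be the probability of $a$ under $x$. For small $\eta>0$, subtract $\eta e^{\bar r_a}$ from $z_a$. Add to $x$ each constant rule $a\in A(x)$ with weight $\eta P_ae^{\bar r_a}$, and renormalize. The new outcome lies in $K$ and uses the same actions. Up to a positive factor, the gain from obeying $a$ instead of choosing $b\neq a$ is at least

$$\eta e^{\bar r_a}(\bar r_a-\bar r_b)+\eta(1+\eta e^{\bar r_a})(e^{\bar r_b}-e^{\bar r_a})
=\eta\big[e^{\bar r_b}-e^{\bar r_a}-e^{\bar r_a}(\bar r_b-\bar r_a)\big]+O(\eta^2).$$

Strict convexity of the exponential makes this positive for all small $\eta$. ∎

### A.2 Proof of Theorem 1(i)

Fix an equilibrium. Receivers never see states, and future states are independent of past ones. The sender's optimal unnormalized continuation value therefore depends only on the history.

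At a history $h$, let $\sigma(m)$ be the current receiver's response. Let $W(m,y)$ be the sender's expected continuation value after $(m,\sigma(m),y)$. Every message that he uses in state $\theta$ maximizes

$$u(\theta,\sigma(m))+\beta\sum_y\pi(y\mid\theta,\sigma(m))W(m,y).$$

For any selection $m(\theta)$ of such messages, the rule $\theta\mapsto\sigma(m(\theta))$ is enforced by the prices $\tau(\theta',y)=-\beta W(m(\theta'),y)$. His behavior at $h$ is a lottery over these selections, so it induces an element of $K$.

At any record $\nu_t$, on or off path, average these elements using the receiver's belief. The resulting outcome $x_{\nu_t}$ lies in $K$, and her optimality makes it obedient. The equilibrium outcome is an average of on-path outcomes $x_{\nu_t}$, so it lies in $X$.

Finally, the sender knows $\nu_t$ and can induce any action in $A(x_{\nu_t})$. Choosing his favorite in each period yields at least $\underline V$. ∎

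### A.3 Proof of Lemma 2

*Messages.* Identify $\Theta\times F$ with a cyclic group $\Gamma$. Write messages as $m_t=(b_t,e_t,w_t)\in A\times\Gamma\times\Gamma$, treating surplus messages as copies of one fixed message. Here $b_t$ is a recommendation and $w_t$ is a one-time-pad key. With $w_{-1}=0$, the *content* of the message is

$$e_t-w_{t-1}=(\theta'_t,f_{t+1}).$$

It consists of a state report and a rule filed for the next date.

The plan in force at $t$ is the free plan if $\lambda_t$ calls for it. Otherwise it is the plan of $f_t$, replaced by a fixed rule in the support of $\lambda_t$ if $f_t$ lies outside that support. This plan determines $c_t=c(\theta'_t,a_t,y_t)$.

*Strategies.* The sender reports truthfully and recommends the action prescribed by the plan in force. Independently, he draws $w_t$ uniformly and draws $f_{t+1}$ from $\lambda_{t+1}$, which he already knows. Components that play no role, such as the report at date $0$, take fixed values. The receiver follows $b_t$ if it lies in $B_t$. Otherwise she adopts the belief and action associated with one fixed recommendation in $B_t$.

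*Receivers.* Receiver $t$ can compute $B_t$ from her record. She believes that the strategies were followed at unpublished dates, which agrees with Bayes' rule on path. The key $w_{t-1}$ is unpublished, and prescribed contents and recommendations do not depend on keys. Hence $(e_t,w_t)$ is uniform and independent of $(\theta_t,b_t)$ given $\nu_t$. She learns only the recommendation, whose conditional law is $\mathbb E[\lambda_t\mid\nu_t]$. By hypothesis, following it is optimal.

*Sender.* Since $Z$ is bounded, (1) gives $\sum_{s\ge t}\beta^{s-t}(c_s-v)=Z_t$ along every path. Under any continuation strategy, his unnormalized payoff from date $t$ is therefore

$$\frac v{1-\beta}+Z_t+\mathbb E\sum_{s\ge t}\beta^{s-t}\,[u(\theta_s,a_s)-c_s].\tag{2}$$

The prescribed report and recommendation maximize the date-$t$ term. Each later plan is fixed before its state is drawn. Each later term thus has expectation at most zero, with equality under the prescribed strategy, whichever rules and keys are filed. The strategy is optimal at every history, including date $0$, and its normalized payoff is $v$. ∎

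### A.4 Proof of Theorem 1(ii)

Let block $j\ge0$ consist of dates $jN+1,\ldots,(j+1)N$. Put $z_j=Z_{jN+1}$ and $z_{-1}=0$. Call block $j$ *high* if $z_{j-1}\ge0$ and *low* otherwise. Every receiver in block $j$ can compute $z_{j-1}$ from her record.

**Lemma 3 (Block control).** *Let $0<\eta\le C$, $|c_t-v|\le C$, and $(1-\beta)N\le\eta/(12C)$. Suppose that along every history, the sum of $c_t-v$ is at least $\eta N$ over each high block and at most $-\eta N$ over each low block. Then $Z$ is uniformly bounded.*

*Proof.* By (1), $\beta^Nz_{j+1}=z_j-Q_j$, where $Q_j$ is the block sum of $c_t-v$ discounted to the block's first date. Discounting changes the sum by at most $CN(1-\beta^N)\le\eta N/2$. So $Q_j\ge\eta N/2$ in high blocks and $Q_j\le-\eta N/2$ in low blocks. Also $|Q_j|\le CN$ and $\beta^N\ge1/2$.

Suppose $z_j\le6CN$. If block $j$ is high, then $z_{j+1}\le(6CN-\eta N/2)/\beta^N\le6CN$. If it is low, then $z_{j-1}<0$, so $z_j\le2CN$ and $z_{j+1}\le6CN$. A symmetric induction gives $z_j\ge-6CN$. Equation (1) then bounds $Z$ within blocks. ∎

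*Reduction.* Mix any element of $X^*$ slightly with a maximizer of $U$, and then slightly with a strictly obedient outcome using the same actions. This shows that strictly obedient $x\in K$ with $U(x)>\underline V$ are dense in $X^*$. By compactness, it suffices to approximate one such $x$.

Put $x^+=x$ and $\Delta=U(x)-\underline V$. Regularity provides a strictly obedient $x^-\in K$ with $\widehat U(A(x^-))=\underline V$. Represent $x^+$ and $x^-$ by lotteries over $F$. Fix $\eta\in(0,\Delta/4]$, set $v=U(x)-2\eta$, and take $N\ge4C/\eta$.

*The scheme.* High blocks use $x^+$ and low blocks use $x^-$, with menu $A(x^\pm)$. In block $j$, plans are drawn from the lottery for $x^\pm$ until the first date $t$ with

$$\Big|\sum_{s=jN+1}^{t-2}\big(c_s-U(x^\pm)\big)\Big|>\eta N/2.$$

From that date to the end of the block, the free plan is used.

*Boundedness.* Along every history, the sum of $c_s-U(x^\pm)$ over the block's dates before any switch is at most $\eta N/2+2C\le\eta N$ in absolute value. In a high block, both $U(x^+)$ and the free charge are at least $v+2\eta$. In a low block, both $U(x^-)$ and the free charge are at most $\underline V\le v-2\eta$. Lemma 3 applies when $(1-\beta)N\le\eta/(12C)$.

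*Obedience.* A receiver in block $j$ sees nothing dated $jN$ or later, and hence none of the block's filings. Given her record, the terms $c_s-U(x^\pm)$ coincide until the switch with an i.i.d. sequence of mean zero. Kolmogorov's maximal inequality bounds the probability of a switch by $q_N=4C^2/(\eta^2N)$. So $\mathbb E[\lambda_t\mid\nu_t]$ is within $q_N$ of $x^\pm$ and uses no other actions. For large $N$, it uses the whole menu and is strictly obedient. Lemma 2 now gives an equilibrium with payoff $v$.

*The outcome.* Let $w$ be the expected discounted frequency of low blocks. Expected stage payoffs are at most $U(x)+q_N$ in high blocks and at most $\underline V$ in low blocks. Thus

$$U(x)-2\eta=v\le U(x)+q_N-w\Delta,$$

so $w\le(2\eta+q_N)/\Delta$. The equilibrium outcome is within $w+q_N$ of $x$. Choosing $\eta$ small and then $N_0$ large completes the proof. ∎

## Appendix B. The Length of the Lag: Proofs

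### B.1 Proof of Theorem 2(i)

Let $a_0$ be the receiver's optimal action at the prior, and let $u_0=\widehat U(\{a_0\})$. If $\overline V=u_0$, babbling suffices, so assume $\overline V>u_0$. By enlarging $C_1$, it is enough to treat large $N$. Take $\kappa\le1/2$, so that $\beta^N\ge1/2$.

*Tilted lotteries.* Let $\lambda^*$ be the optimal lottery in the hypothesis, and let $B$ be the set of actions it uses. Choose $f^+$ and $f^-$ in its support with $U(f^+)>U(f^-)$. Let $\lambda^\circ$ be a strictly obedient lottery using exactly $B$. For $\eta\in(0,1/2]$, to be chosen below, put $\lambda=(1-\eta)\lambda^*+\eta\lambda^\circ$ and $v=U(\lambda)$.

Obtain $\lambda(z)$ from $\lambda$ by moving probability $z/[U(f^+)-U(f^-)]$ from $f^-$ to $f^+$. There is $\rho\in(0,1]$, independent of $\eta$, such that $\lambda(z)$ is a lottery whenever $|z|\le\rho$. Then $U(\lambda(z))=v+z$, and in particular $\widehat U(B)\ge v+\rho$.

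*Installments.* Define the surprise $\xi_t=U(\lambda_t)-c_t$, with $\xi_t=0$ for $t\le0$. It satisfies $|\xi_t|\le C$ and vanishes under a free plan. With $N'=N-2$, set

$$S_{t,k}=\frac1{N'}\sum_{s=t-k}^{t-2}\beta^{s-t}\xi_s\quad(2\le k\le N-1),\qquad I_t=S_{t,N-1}.$$

Thus $I_t$ is the total installment due at $t$. Define the sender's debt by $D_t=0$ for $t\le1$ and

$$\beta D_{t+1}=D_t+d_t,\qquad d_t=U(\lambda_t)-v-I_t.$$

*The scheme.* Put $D^*=2(N+1)$. Each date falls into one of three cases.

1. If $D_{t-N}>D^*$, date $t$ is *suspended*. The menu is $\{a_0\}$, with its free plan.
2. If $D_{t-N}\le D^*$ and $\max_k|S_{t,k}|>\rho/4$, there is an *alarm*. The menu is $B$, with its free plan.
3. Otherwise, the menu is $B$ and $\lambda_t=\lambda(I_t)$.

These choices respect the timing required of a scheme.

*Installments are bounded.* I claim that $|I_t|\le\rho$ along every history. If some surprise dated in $[t-N+1,t-2]$ is nonzero, let $s^*$ be the last such date. Case 3 applied at $s^*$, so

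$$\frac1{N'}\Big|\sum_{s=t-N+1}^{s^*-2}\beta^{s-s^*}\xi_s\Big|\le\frac\rho4.$$

Adding the two remaining terms gives $|I_t|\le2(\rho/4+2C/N')\le\rho$ once $N'\ge8C/\rho$. Consequently $|d_t|\le2$ always, and $d_t\ge0$ at every date that is not suspended.

*Debt is bounded.* First, $D_t\ge0$ by induction. The step is immediate when $t$ is not suspended. If $t$ is suspended, then $D_{t-N}>2(N+1)$. Debt of at least $2$ falls by at most $2$ per period, so $D_{t+1}\ge0$.

Next, put $\overline D=4(D^*+4N)$. Consider a spell during which debt exceeds $D^*$, starting just after a date $t_0$ with $D_{t_0}\le D^*$. Through date $t_0+2N$, debt is at most $\beta^{-2N}(D^*+4N)\le\overline D$. At any date $t\ge t_0+2N$ in the spell, dates $t-N+1,\ldots,t$ are all suspended. Then $I_t=0$ and $d_t=u_0-v$. Debt therefore stays at most $\overline D$ provided that

$$(1-\beta)\overline D\le v-u_0.$$

For small $\eta$, the right side exceeds $(\overline V-u_0)/2$. Since $\overline D\le32N$, a small $\kappa$ independent of $N$ ensures the inequality.

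*The account is bounded.* The value at $t$ of the unpaid installments is

$$P_t=\frac1{N'}\sum_{s<t}\beta^{s-t}\xi_s\cdot\#\{k:2\le k\le N-1,\ s+k\ge t\}.$$

It satisfies $P_1=0$, $|P_t|\le2CN$, and $\beta P_{t+1}=P_t+\xi_t-I_t$. Comparing this recursion with (1) gives $Z_t=P_t-D_t$, which is uniformly bounded.

*Obedience.* Suspended dates are obedient. At any other date $t$, the plans for dates $s\ge t-N+1$ were filed at unpublished dates. Given $\nu_t$, the corresponding surprises are martingale differences with respect to the successive plans and charges. Hence $\mathbb E[I_t\mid\nu_t]=0$. Azuma's inequality and a union bound over $k$ give

$$\Pr(\text{alarm at }t\mid\nu_t)\le\varepsilon_N:=2N\exp\!\Big(-\frac{\rho^2N'}{128C^2}\Big).$$

Since $\lambda(z)$ is affine in $z$, we have $\mathbb E[\lambda(I_t)\mid\nu_t]=\lambda$. So $\mathbb E[\lambda_t\mid\nu_t]$ is within $\varepsilon_N$ of $\lambda$. Each obedience inequality for $\lambda$ has slack at least a fixed positive multiple of $\eta$. Taking $\eta=C'\varepsilon_N$, for a large enough constant $C'$, makes all these inequalities strict for $\mathbb E[\lambda_t\mid\nu_t]$. Lemma 2 gives an equilibrium with payoff $v\ge\overline V-C'\varepsilon_N$, as required.

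*Generic payoffs.* For almost every $(u,r)$, three properties hold. The game is regular, by Lemma 1 and Fubini's theorem. Distinct rules give the sender distinct payoffs. No nonempty set of states leaves the receiver indifferent between two actions.

If the hypothesis of (i) fails in such a game, a maximizer of $U$ is a single rule $f$, and $f$ is strictly obedient. A small mixture of $f$ with $f_{A(f)}$ remains in $X$, so optimality forces $U(f)=\widehat U(A(f))$. Then $f$ is a one-shot equilibrium outcome, and repeating it attains $\overline V$ exactly. ∎

### B.2 Proof of Theorem 2(ii)

Put $\chi=r_H/|r_L|$. Obedience requires $(1-p)x(1\mid L)\le\chi p\,x(1\mid H)$. By Corollary 1, the game is regular and $\overline V=p(1+\ell\chi)$. The optimum mixes separation with always choosing $1$, so the hypothesis of (i) holds. Every obedient outcome satisfies

$$\overline V-U(x)\ge p\,x(0\mid H).\tag{3}$$

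Let $\widehat U=p+(1-p)\ell$ and $\gamma=\widehat U-\overline V\in(0,1)$. Fix an equilibrium with payoff $\overline V-\eta$.

*Arbitrary records.* Let $E_t$ be the event that the first $t$ states are all $H$. By always behaving as if every state had been $H$, the sender earns $\widehat U(1-\beta)\sum_t\beta^{t-1}\Pr(a_t=1\mid E_t)$. This cannot exceed $\overline V$, so

$$(1-\beta)\sum_t\beta^{t-1}\Pr(a_t=0\mid E_t)\ge\gamma.$$

By (3), for every $T$,

$$\eta\ge(1-\beta)\sum_t\beta^{t-1}p^t\Pr(a_t=0\mid E_t)\ge p^T(\gamma-\beta^T).$$

Taking $T=\lceil\log(2/\gamma)/(1-\beta)\rceil$ gives $\eta\ge\gamma p^T/2$. This is at least $e^{-c_2/(1-\beta)}$ for a suitable $c_2$.

*Lag $N$.* Now let $T=\lceil(1+8/\gamma)N\rceil$. If $\beta^T<1/2$, then $1/(1-\beta)<2T$, and the preceding bound suffices after enlarging $c_2$. Assume therefore that $\beta^T\ge1/2$.

For an on-path history $h$ at date $t$, define

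$$l_k(h)=\overline V-\mathbb E[u(\theta_{t+k},a_{t+k})\mid h],\qquad \Lambda(h)=\sum_{k\ge N}\beta^kl_k(h).$$

Since $|l_k|\le1$, the sender's unnormalized value at $h$ is within $N$ of $\overline V/(1-\beta)-\Lambda(h)$. Receivers from date $t+N$ onward observe $h$, so (3) gives

$$l_k(h)\ge\Pr(\theta_{t+k}=H,\ a_{t+k}=0\mid h)\qquad(k\ge N).\tag{4}$$

Let $\Lambda^*$ be the infimum of $\Lambda$ over on-path histories. It is nonnegative by (4), and averaging over date-$1$ histories gives $\Lambda^*\le\eta/(1-\beta)$. Choose $h$ with $\Lambda(h)\le\Lambda^*+\varepsilon$, and let $h'$ be the history $T$ periods later. The identity $\Lambda(h)=\sum_{k=N}^{N+T-1}\beta^kl_k(h)+\beta^T\mathbb E[\Lambda(h')\mid h]$ implies

$$\sum_{k=N}^{T-1}\beta^kl_k(h)+\beta^T\,\mathbb E[\Lambda(h')-\Lambda^*\mid h]\le T\eta+\varepsilon.\tag{5}$$

Let the sender deviate at $h$ by behaving as if the next $T$ states were $H$, and optimizing afterward. The history then has its equilibrium law conditional on an event of probability $p^T$. By (4), his expected payoff at date $t+k$ is at least $\overline V+\gamma-p^{-T}l_k(h)$ for $N\le k<T$. The expectation of the nonnegative variable $\Lambda(h')-\Lambda^*$ rises by a factor of at most $p^{-T}$.

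By (5), the value of the deviation minus $\overline V/(1-\beta)$ is therefore at least

$$-2N+\gamma(T-N)/2-\Lambda^*-p^{-T}(T\eta+\varepsilon).$$

The corresponding equilibrium quantity is at most $N-\Lambda^*$. Since $\gamma(T-N)/2\ge4N$, optimality requires $p^{-T}(T\eta+\varepsilon)\ge N$. Letting $\varepsilon\to0$ gives $\eta\ge p^TN/T$, which is at least $e^{-c_2N}$ for a suitable $c_2$. ∎

## Appendix C. Benchmarks and Persistence: Proofs

### C.1 Proof of Corollary 2

Under (a), the prices $\tau(\theta',y)=u(f(\theta'))$ enforce any rule $f$. Under (c), use the quadratic scoring rule

$$\tau(\theta',y)=k\Big[\sum_{y'}\pi(y'\mid\theta')^2-2\pi(y\mid\theta')\Big].$$

A false report raises the expected price by $k\|\pi(\cdot\mid\theta)-\pi(\cdot\mid\theta')\|_2^2$, so a large $k$ enforces any rule. In both cases, $X$ contains every obedient outcome.

Under (b), take a commitment-optimal outcome $x^*$. Obedience makes the posterior mean nondecreasing in the recommended action. If two actions induce the same mean, replacing both by the one that the sender prefers at that mean preserves obedience and optimality. We may thus assume that the means are strictly increasing on $B=A(x^*)$.

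For an outcome $x$ with actions in $B$, let $\Phi(x)$ list the moments $\sum_\theta\mu(\theta)x(a\mid\theta)$ and $\sum_\theta\mu(\theta)\theta x(a\mid\theta)$ for $a\in B$. These moments determine payoffs and obedience. Among such outcomes, let $x_k$ maximize

$$-\sum_{\theta,a}\mu(\theta)x(a\mid\theta)\log x(a\mid\theta)-k\,\|\Phi(x)-\Phi(x^*)\|_2^2.$$

Entropy is bounded, so $\Phi(x_k)\to\Phi(x^*)$. Its infinite slope at zero makes $x_k$ interior. The first-order conditions give $x_k(a\mid\theta)\propto\exp(\alpha_a+\gamma_a\theta)$, with coefficients that depend on $k$.

For large $k$, the posterior means under $x_k$ strictly increase in $a$, which forces $\gamma_a$ to increase in $a$. Hence $x_k(\cdot\mid\theta)$ is stochastically nondecreasing in $\theta$. Any limit point $x$ inherits this property and has the same moments as $x^*$.

Taking a common uniform quantile of the distributions $x(\cdot\mid\theta)$ expresses $x$ as a lottery over nondecreasing rules. Since $u$ has increasing differences, each such rule is enforced by prices that leave every state indifferent to reporting the next lower state. So $x\in X$ and $U(x)=V^{KG}$. ∎

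### C.2 Proof of Theorem 3

**Part (i).** If $\overline V=0$, babbling suffices. Otherwise, Corollary 1 provides a strictly obedient outcome $x=\frac1q\sum_{j=0}^{q-1}f^j$, where the $f^j$ are tail rules, with $U(x)>0$ arbitrarily close to $\overline V$. Fix $\eta\in(0,U(x)/3]$ and set $v=U(x)-2\eta$. Also fix a tail $k^\circ$ with $R_{k^\circ}>0$. This rule uses both actions.

Under tail $k$, charge $\tau_ka_t$ plus a constant, where $g_{k-1}<\tau_k<g_k$ and the constant makes the mean charge under $\mu$ equal to $G_k$. Departing from the rule lowers the current payoff net of charges by at least $\zeta=\min_{i,k}|g_i-\tau_k|>0$. In an *idle* period, the sender sends $0$, the receiver ignores his message and takes action $0$, and the charge is zero. At all other dates, receivers follow the recommendation.

*Strategies.* Use the account (1) and the blocks of Appendix A.4, and put $d=\lfloor\sqrt N\rfloor$. Low blocks are idle. A high block has three phases.

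1. The first $d$ dates use tail $k^\circ$. Let $J$ be the number of times action $1$ is taken, modulo $q$.
2. The next $d$ dates are idle.
3. Each remaining date $t$ uses $f^{(J+t)\bmod q}$. This continues until the sum of $c_s-U(x)$ over this phase's dates $s\le t-d$ falls below $-\eta N/2$. The free plan for $\{0,1\}$ is then used for the rest of the block.

Along every history, the sum of $c_t-v$ is at least $3\eta N/2-O(d)$ in a high block and equals $-vN\le-\eta N$ in a low block. Since $(1-\beta)N\to0$, Lemma 3 bounds the account for $\beta$ near one. Formula (2) therefore holds.

*Sender.* Under each plan, the prescribed payoff net of charges is a bounded function of $\theta_t$ with mean zero under $\mu$. By geometric mixing, there are $C_2$ and $\omega<1$ such that its expectation given the states through $t-d$ is at most $C_2\omega^d$ in absolute value. The plan at $t$ is determined by play through $t-d$.

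Consider a one-period deviation at $t_0$. In idle and free periods it has no effect on later plans and yields no current gain. In any other period it costs at least $\zeta$ in (2). It leaves all plans before $t_0+d$ unchanged. Each later term of (2) has expectation within $C_2\omega^d$ of zero, with or without the deviation. The future gain is thus at most $2C_2\omega^d/(1-\beta)$. This tends to zero because $d$ is of order $(1-\beta)^{-1/4}$. By the one-shot deviation principle, the strategy is optimal for $\beta$ near one. Its payoff is within $C_2\omega^d$ of $v$.

*Receivers.* A receiver believes that the strategies were followed at unpublished dates, which include her entire block. The following estimates are uniform in her belief about published states, so they also cover off-path records. In idle periods and in the first phase, her belief about $\theta_t$ converges to $\mu$, and her prescribed response is strictly optimal.

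During the first phase, the state and the count modulo $q$ form a finite Markov chain. It is irreducible and aperiodic, because transitions are positive and tail $k^\circ$ uses both actions. Its invariant law is the product of $\mu$ and the uniform law, so $J$ is asymptotically uniform. Because of the idle phase, each third-phase state is asymptotically independent of $J$, with law $\mu$.

Conditional on the first phase, the partial sums of $c_s-U(x)$ along the rotation have bounded means and variances $O(N)$, again by geometric mixing. Their increments are bounded. Chebyshev's inequality, applied at a sufficiently large fixed number of evenly spaced dates, shows that the probability of switching to the free plan tends to zero. Each third-phase receiver therefore faces a joint law of state and recommendation that converges to the one induced by $x$. Strict obedience makes her response optimal. Taking $U(x)$ near $\overline V$ and $\eta$ small proves (i).

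**Part (ii).** The outcome $x$ of any Nash equilibrium is obedient. By Corollary 1, it suffices to show that $x_i=x(1\mid\theta_i)$ is nondecreasing in $i$.

The sender can simulate the redraw dates with their correct joint law. He counts date $1$ and every change of state as a redraw. He counts a repetition of $\theta_i$ as a redraw with probability $\alpha\mu_i/(1-\alpha+\alpha\mu_i)$.

Fix $i<j$ and a small $\epsilon>0$. At each redraw, let him label $\theta_i$ as $\theta_j$ with probability $\epsilon/\mu_i$, label $\theta_j$ as $\theta_i$ with probability $\epsilon/\mu_j$, and otherwise label the state correctly. He keeps the label until the next redraw and applies his equilibrium strategy to the labels.

The label process has the same law as the state process, so labels and actions have the equilibrium joint law of states and actions. Conditional on all labels and redraw dates, the law of the true current state depends only on the current label. The deviation therefore changes his payoff by $\epsilon(g_j-g_i)(x_i-x_j)$. Equilibrium requires $x_i\le x_j$. ∎

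## References

Abreu, D., P. Milgrom, and D. Pearce (1991). Information and timing in repeated partnerships. *Econometrica* 59.

Arieli, I., Y. Babichenko, R. Smorodinsky, and T. Yamashita (2023). Optimal persuasion via bi-pooling. *Theoretical Economics* 18, 15–36.

Best, J., and D. Quigley (2024). Persuasion for the long run. *Journal of Political Economy* 132, 1740–1791. Earlier version: Nuffield College working paper, January 2017.

Bochnak, J., M. Coste, and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Dellarocas, C. (2006). How often should reputation mechanisms update a trader's reputation profile? *Information Systems Research* 17, 271–285.

Frankel, A. (2016). Discounted quotas. *Journal of Economic Theory* 166.

Jackson, M. O., and H. F. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. *Econometrica* 75.

Jain, A. (2026). Dynamic cheap talk without feedback. arXiv:2604.26443.

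Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. *American Economic Review* 101.

Kuvalekar, A., E. Lipnowski, and J. Ramos (2022). Goodwill in communication. *Journal of Economic Theory* 203, 105467.

Lin, X., and C. Liu (2024). Credible persuasion. *Journal of Political Economy* 132.

Luo, D., and A. Wolitzky (2024). Marginal reputation. arXiv:2411.15317.

Margaria, C., and A. Smolin (2018). Dynamic communication with biased senders. *Games and Economic Behavior* 110.

Renault, J., E. Solan, and N. Vieille (2013). Dynamic sender–receiver games. *Journal of Economic Theory* 148.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics* 16.

Vong, A. Mediated repeated moral hazard. Working paper.

Wang, H. (2026). Observable self-restraint in repeated cheap talk. arXiv:2610.33390.
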